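\documentclass[reqno, oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{On the unavoidable abelian squares of binary words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Abelian square; binary word; digit sums; circular word}
\subjclass[2020]{68R15 and 11J71}

\begin{document}
\begin{abstract}
We prove that the longest binary word with no abelian square of order at least $k$ has length $k^2/2+\Theta(k^{3/2})$. This closes the gap of a factor two between the upper bound of Entringer, Jackson and Schatz and the lower bound of Grant. We also determine the least number of distinct abelian squares in a circular binary word, confirming the value conjectured by Simpson.
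\end{abstract}
\maketitle

\section{Introduction}

Abelian squares can be avoided over four letters, as Ker\"anen \cite{K92} showed. Over two letters, even the long ones are unavoidable \cite{EJS74}. We study how long, and how numerous, the abelian squares of a binary word must be. A survey of the subject is given in \cite{FP23}.

We first fix some notation. All words are over $\{0,1\}$. The length of a word $u$ is $|u|$, and $|u|_c$ counts the occurrences of the letter $c$ in $u$. The \emph{complement} of a word is obtained by exchanging the two letters. For a real number $x$, let $\|x\|$ be the distance from $x$ to the nearest integer.

\begin{definition}
An \emph{abelian square of order} $p\geq 1$ is a word $uv$ with $|u|=|v|=p$ and $|u|_1=|v|_1$. For $k\geq 1$, let $\ell(k)$ be the greatest length of a word none of whose factors is an abelian square of order at least $k$.
\end{definition}

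Our main result gives the leading term of $\ell(k)$ and the order of magnitude of the next term.

\begin{theorem}\label{thm:A}
For every integer $k\geq 49$,
\[
\frac{k^2}{2}+\frac{k^{3/2}}{60}\leq \ell(k)\leq \frac{k^2}{2}+20\,k^{3/2}.
\]
\end{theorem}

In 1974, Entringer, Jackson and Schatz \cite{EJS74} proved that $\ell(k)<k^2+6k$. Grant \cite{G10} obtained $\ell(k)\geq k^2/2-O(k)$ by rounding down a parabola, and pointed out that no improvement of the upper bound was known. To our knowledge, these have remained the best bounds. Theorem \ref{thm:A} improves both for large $k$. It shows that the parabola is optimal to first order, and that it is not optimal to second order.

Our second result counts abelian squares. A \emph{circular word} $w$ of length $n$ is a word of length $n$ considered up to cyclic shift. Its \emph{factors} are the factors of length at most $n$ of the periodic word $\cdots www\cdots$. Let $\mathrm{sq}(w)$ be the number of distinct abelian squares among them.

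\begin{theorem}\label{thm:B}
Let $w$ be a nonempty circular word with $|w|_0=x$ and $|w|_1=y$. Then
\begin{equation}\label{eq:circ}
\mathrm{sq}(w)\geq \lfloor x/2\rfloor+\lfloor y/2\rfloor .
\end{equation}
Equality holds if and only if one of the following conditions is satisfied:
\begin{itemize}
\item[(i)] $w=0^x1^y$, where $x$ and $y$ are both odd or $\min\{x,y\}\leq 1$;
\item[(ii)] $w=(01)^r$ for some $r\geq 1$.
\end{itemize}
\end{theorem}

Fraenkel, Simpson and Paterson \cite{FSP97} solved the corresponding extremal problem when abelian squares with the same letter counts are identified. For distinct abelian squares, Simpson \cite{S18} conjectured that the minimum over circular words of length $n$ is $\lfloor (n-1)/2\rfloor$, and proposed a list of the extremal words. Theorem \ref{thm:B} confirms this value. It also confirms the list, except that $(01)^{n/2}$ must be added when $n\equiv 2\pmod 4$ and $n\geq 6$.

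The analogue for ordinary words is the conjecture of Fici and Saarela that every binary word of length $n$ has at least $\lfloor n/4\rfloor$ distinct abelian squares; see \cite{FP23,FMMS26}. We do not settle that conjecture.

Four sections follow. Section \ref{sec:2} reduces upper bounds for $\ell(k)$ to the construction of a convex function. Section \ref{sec:3} constructs such a function by rational approximation. Section \ref{sec:4} gives the lower bound and finishes the proof of Theorem \ref{thm:A}. Section \ref{sec:5} contains the proof of Theorem \ref{thm:B}.

\section{Digit sums and convex functions}\label{sec:2}

For a word $w=w_1\cdots w_n$, define its \emph{digit sums} by $S(i)=w_1+\cdots+w_i$ for $0\leq i\leq n$. For any function $g$, write
\[
\Delta_pg(m):=g(m+p)+g(m-p)-2g(m).
\]
The factor $w_{m-p+1}\cdots w_{m+p}$ is an abelian square if and only if $\Delta_pS(m)=0$. This is the lattice path description used in \cite{G10}.

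We begin with a discrete continuity argument of a standard kind. On its own, it leads to a bound $\ell(k)\leq k^2+O(k)$ like that of \cite{EJS74}.

\begin{lemma}\label{lem:sign}
Let $w$ be a word of length $n\geq 6k$ with no abelian square of order at least $k$. Then the integers $\Delta_pS(m)$ with $3k\leq m\leq n-3k$ and $k\leq p\leq 3k$ are all positive or all negative.
\end{lemma}
\begin{proof}
None of these integers is zero. Since
\[
\Delta_{p+1}S(m)-\Delta_pS(m)=w_{m+p+1}-w_{m-p}\in\{-1,0,1\},
\]
their sign depends only on $m$. Suppose that the signs at $m$ and $m+1$ differ. Then for every $p\in[k,3k]$, the number
\[
\Delta_pS(m+1)-\Delta_pS(m)=w_{m+p+1}+w_{m-p+1}-2w_{m+1}
\]
has absolute value at least $2$, which forces $w_{m+p+1}\neq w_{m+1}$. Hence $w_{m+k+1}\cdots w_{m+3k+1}$ consists of $2k+1$ equal letters. It contains an abelian square of order $k$, a contradiction.
\end{proof}

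The next lemma compares $S$ with a convex function at a point where their difference is largest. This device is borrowed from the maximum principle for elliptic equations. The gain in our setting comes from the fact that $S$ takes integer values.

\begin{lemma}\label{lem:comp}
Let $\varphi:\mathbb R\to\mathbb R$ be convex and differentiable, with $\varphi'(0)=0$ and $\varphi'(L)=1$. Suppose that for every integer $m$ there is an integer $p\in[k,3k]$ such that
\begin{equation}\label{eq:comp}
\lfloor\varphi(m+p)-\varphi(m)\rfloor+\lfloor\varphi(m-p)-\varphi(m)\rfloor\leq 0.
\end{equation}
Then $\ell(k)<L+6k$.
\end{lemma}
\begin{proof}
Suppose that a word $w$ of length $n\geq L+6k$ has no abelian square of order at least $k$. Passing to the complement replaces $S(i)$ by $i-S(i)$. So we may assume that the integers in Lemma \ref{lem:sign} are positive.

Put $T(i)=S(i+3k)$ for $-3k\leq i\leq n-3k$. The increments of $T$ lie in $\{0,1\}$, while $\varphi'\leq 0$ on $(-\infty,0]$ and $\varphi'\geq 1$ on $[L,\infty)$. Thus $T-\varphi$ is nondecreasing for $i\leq 0$ and nonincreasing for $i\geq\lceil L\rceil$. It therefore attains its maximum at an integer $m$ with $0\leq m\leq\lceil L\rceil\leq n-6k$.

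Choose $p$ as in \eqref{eq:comp}. By maximality,
\[
T(m\pm p)-T(m)\leq\varphi(m\pm p)-\varphi(m).
\]
The left side is an integer, so we may round the right side down. Adding the two resulting inequalities gives $\Delta_pS(m+3k)\leq 0$, a contradiction.
\end{proof}

In both bounds, the curvature of $\varphi$ will be prescribed in terms of its slope. Let $\psi$ be a positive, piecewise continuous function of period $1$, bounded and bounded away from zero. The map $X(\beta)=\int_0^\beta\psi$ is an increasing bijection of $\mathbb R$. We call
\[
\varphi(x):=\int_0^xX^{-1}(s)\,ds
\]
the \emph{convex function associated with} $\psi$. It satisfies
\begin{equation}\label{eq:phi}
\varphi'(0)=0,\qquad \varphi'(L)=1\ \text{ for } L=\int_0^1\psi,\qquad \varphi''(x)=\frac{1}{\psi(\varphi'(x))},
\end{equation}
where the last equality holds outside a discrete set. By Taylor's formula,
\begin{equation}\label{eq:taylor}
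\varphi(x\pm p)-\varphi(x)=\pm p\,\varphi'(x)+R_\pm(x,p),\qquad R_\pm(x,p):=\int_0^p(p-s)\,\varphi''(x\pm s)\,ds.
\end{equation}

\section{From rational approximation to the upper bound}\label{sec:3}

Condition \eqref{eq:comp} allows a curvature close to $2/k^2$ at slope $\alpha$, provided that $p\alpha$ is nearly an integer for some $p$ slightly larger than $k$. To measure this, define
\[
\rho(\alpha):=\min_{p\in\mathbb Z,\ p\geq k}\Big(\frac{p-k}{k}+\|p\alpha\|\Big)
\qquad\text{and}\qquad
\rho^*(\beta):=\max_{|\alpha-\beta|\leq 3/k}\rho(\alpha).
\]
Taking $p=k$ shows that $\rho\leq 1/2$. So the minimum is attained at some $p\leq 3k/2$, and both functions are continuous and have period $1$.

We use Dirichlet's theorem in the following form: for real numbers $\alpha$ and $Q\geq 1$, there are coprime integers $a,q$ with $1\leq q\leq Q$ and $|q\alpha-a|<1/Q$.

\begin{lemma}\label{lem:int}
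For every $k\geq 1$, we have $\displaystyle\int_0^1\rho^*(\beta)\,d\beta\leq\frac{15}{2\sqrt k}$.
\end{lemma}
\begin{proof}
Fix $t\geq 4/\sqrt k$ and put $Q=tk/4$. Then $Q\geq1$ and $1/Q\leq t/4=Q/k$. Given $\alpha$, take $a,q$ from Dirichlet's theorem. As $j$ runs through $0,\dots,q-1$, the numbers $ja/q$ run through all multiples of $1/q$ modulo $1$. So $\|k\alpha+ja/q\|\leq 1/(2q)$ for some such $j$. Since $|j\alpha-ja/q|<1/Q$, the choice $p=k+j$ gives
\[
\rho(\alpha)\leq \frac{Q}{k}+\frac1Q+\frac1{2q}\leq\frac t2+\frac1{2q}.
\]
Hence $\rho(\alpha)>t$ implies $q<1/t$.

It follows that if $\rho^*(\beta)>t$, then there is a fraction $a/q$ with $q<1/t$ and
\[
\Big|\beta-\frac aq\Big|<\frac{4}{qtk}+\frac3k<\frac{7}{qtk}.
\]
For each $q$ there are at most $q$ such fractions modulo $1$. So the set $\{\beta\in[0,1]\mid\rho^*(\beta)>t\}$ has measure at most $14/(t^2k)$. Integrating over $t$, we obtain
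\[
\int_0^1\rho^*(\beta)\,d\beta\leq\frac4{\sqrt k}+\int_{4/\sqrt k}^\infty\frac{14}{t^2k}\,dt=\frac{15}{2\sqrt k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:up}
For every $k\geq 1$, we have $\ell(k)<\frac12k^2+\frac{75}{4}k^{3/2}+\frac{13}{2}k$.
\end{proposition}
\begin{proof}
Let $\varphi$ be the convex function associated with
\[
\psi=\frac{k^2}{2}\Big(1+\frac1k+5\rho^*\Big).
\]
By \eqref{eq:phi} and Lemma \ref{lem:int}, $L\leq\frac12k^2+\frac12k+\frac{75}4k^{3/2}$. In view of Lemma \ref{lem:comp}, it remains to check \eqref{eq:comp}.

Fix an integer $m$, put $\alpha=\varphi'(m)$, and let $p$ attain the minimum in the definition of $\rho(\alpha)$. Write $u=(p-k)/k$ and $v=\|p\alpha\|$, so that $u+v=\rho(\alpha)\leq 1/2$. Since $\varphi''\leq 2/k^2$, every $x\in[m-p,m+p]$ satisfies
\[
|\varphi'(x)-\alpha|\leq 2p/k^2\leq 3/k,
\]
and hence $\rho^*(\varphi'(x))\geq u+v$. Therefore, by \eqref{eq:phi} and \eqref{eq:taylor},
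\[
R_\pm(m,p)<\frac{(1+u)^2}{1+5(u+v)}.
\]
On the other hand, since $0\leq u,v\leq 1/2$,
\[
\frac{(1+u)^2}{1-v}\leq\Big(1+\frac52u\Big)(1+2v)\leq 1+5u+2v\leq 1+5(u+v).
\]
Thus $R_\pm(m,p)<1-v$.

Let $N$ be an integer with $|p\alpha-N|=v$. By \eqref{eq:taylor},
\[
\varphi(m\pm p)-\varphi(m)\leq\pm N+v+R_\pm(m,p)<\pm N+1.
\]
So the two terms in \eqref{eq:comp} are at most $N$ and $-N$, respectively.
\end{proof}

\section{The lower bound}\label{sec:4}

As in Grant's construction \cite{G10}, we round down a convex function. We lower its curvature below $2/k^2$ on a large set of slopes, which makes the word longer but may create abelian squares of order at least $k$. We then remove these by lowering the digit sum at their centres. The slopes are chosen so that this correction creates no new abelian square of order at least $k$.

\subsection{The convex function}
Throughout this section, $k\geq 49$ and $\delta=1/(14\sqrt k)$. In particular, $\delta\leq 1/98$ and $2\delta k\geq 1$. Let
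\[
\mathcal M:=\{\alpha\in\mathbb R\mid \|q\alpha\|\leq 16\delta\text{ for some integer } 1\leq q\leq 2\delta k\},
\]
and let $\mathcal M^+$ be the set of points at distance at most $3/k$ from $\mathcal M$. Modulo $1$, each $q$ contributes to $\mathcal M^+$ at most $q$ intervals of length $32\delta/q+6/k$. So $\mathcal M^+\cap[0,1]$ has measure at most
\[
\sum_{1\leq q\leq 2\delta k}\Big(32\delta+\frac{6q}{k}\Big)\leq 88\,\delta^2k=\frac{22}{49}.
\]

Let $\varphi$ be the convex function associated with
\[
\psi(\beta)=\begin{cases}
k^2/2, & \text{if }\beta\in\mathcal M^+,\\
k^2/(2-2\delta), & \text{otherwise.}
\end{cases}
\]
By \eqref{eq:phi},
\begin{equation}\label{eq:L}
L\geq\frac{k^2}{2}\Big(1+\frac{27}{49}\,\delta\Big)=\frac{k^2}{2}+\frac{27}{1372}\,k^{3/2}.
\end{equation}
Since $(2-2\delta)/k^2\leq\varphi''\leq 2/k^2$, for all $x$ and all $p>0$ we have
\begin{equation}\label{eq:R}
(1-\delta)\frac{p^2}{k^2}\leq R_\pm(x,p)\leq\frac{p^2}{k^2}.
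\end{equation}

The following lemma describes how a rounding of $\varphi$ can fail to have positive second differences.

\begin{lemma}\label{lem:rigid}
Let $g:\mathbb Z\to\mathbb Z$, and suppose that $e:=\varphi-g$ takes values in $[0,1+\delta)$. Let $m$ and $p\geq k$ be integers with $\Delta_pg(m)\leq 0$. Then
\begin{itemize}
\item[(a)] $p<k+2\delta k$;
\item[(b)] $e(m)<2\delta$ and $e(m\pm p)>1-3\delta$;
\item[(c)] $\|p\,\varphi'(x)\|<8\delta$ for each $x\in\{m-p,m,m+p\}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:taylor}, the inequality $\Delta_pg(m)\leq 0$ can be written as
\begin{equation}\label{eq:bad}
R_+(m,p)+R_-(m,p)+2e(m)\leq e(m+p)+e(m-p).
\end{equation}
The right side is less than $2+2\delta$. So \eqref{eq:R} gives
\[
\frac{p^2}{k^2}<\frac{1+\delta}{1-\delta}\leq 1+3\delta,
\]
which implies (a). As $R_+(m,p)+R_-(m,p)\geq 2-2\delta$, statement (b) also follows from \eqref{eq:bad}.

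By \eqref{eq:R} and the last display, $|R_\pm(x,p)-1|\leq 3\delta$ for every $x$. By (b), $e(m\pm p)-e(m)$ lies in $(1-5\delta,1+\delta)$. Since $g$ takes integer values, it follows that
\[
\|\varphi(m\pm p)-\varphi(m)\|<5\delta.
\]
Now apply \eqref{eq:taylor} to the steps from $m$ to $m+p$, from $m+p$ to $m$, and from $m-p$ to $m$. This gives (c).
\end{proof}

\subsection{The corrected rounding}
Let $g_0=\lfloor\varphi\rfloor$ and $\theta=\varphi-g_0$, both regarded as functions on $\mathbb Z$. Define
\[
B:=\{m\in\mathbb Z\mid\Delta_pg_0(m)\leq 0\text{ for some integer }p\geq k\},
\qquad g:=g_0-\mathbf 1_B,
\]
where $\mathbf 1_B$ is the indicator function of $B$.

\begin{lemma}\label{lem:B}
If $m\in B$, then $\theta(m)<\delta$ and $\varphi'(m)\notin\mathcal M$.
\end{lemma}
\begin{proof}
Take $p\geq k$ with $\Delta_pg_0(m)\leq 0$. Since $\theta<1$, inequality \eqref{eq:bad} with $e=\theta$ gives
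\[
R_+(m,p)+R_-(m,p)+2\theta(m)<2.
\]
Together with \eqref{eq:R}, this shows that $\theta(m)<\delta$.

If $\varphi'$ took all its values on $[m-p,m+p]$ in $\mathcal M^+$, then we would have $R_\pm(m,p)=p^2/k^2\geq 1$, which is impossible. So $\varphi'(x)\notin\mathcal M^+$ for some $x$ in this interval. By Lemma \ref{lem:rigid}(a), $|\varphi'(x)-\varphi'(m)|\leq 2p/k^2<3/k$. Hence $\varphi'(m)\notin\mathcal M$.
\end{proof}

\begin{lemma}\label{lem:pos}
For all integers $m$ and $p\geq k$, we have $\Delta_pg(m)\geq 1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:B}, the function $e=\varphi-g=\theta+\mathbf 1_B$ takes values in $[0,1+\delta)$. So Lemma \ref{lem:rigid} applies to both $g$ and $g_0$.

Suppose that $\Delta_pg(m)\leq 0$. Then $e(m)<2\delta$, so that
\begin{equation}\label{eq:theta}
m\notin B\qquad\text{and}\qquad\theta(m)<2\delta.
\end{equation}
As $m\notin B$, we have $\Delta_pg_0(m)\geq 1$. Hence $g$ and $g_0$ differ at some $m'\in\{m-p,m+p\}$, that is, $m'\in B$.

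Choose $p'\geq k$ with $\Delta_{p'}g_0(m')\leq 0$. By Lemma \ref{lem:rigid}(a) and (c), applied to $(g,m,p)$ and to $(g_0,m',p')$,
\[
|p-p'|<2\delta k\qquad\text{and}\qquad\|(p-p')\,\varphi'(m')\|<16\delta.
\]
Since $\varphi'(m')\notin\mathcal M$ by Lemma \ref{lem:B}, we must have $p=p'$. Thus $m\in\{m'-p',m'+p'\}$. Lemma \ref{lem:rigid}(b), applied to $(g_0,m',p')$, now gives $\theta(m)>1-3\delta$. This contradicts \eqref{eq:theta}.
\end{proof}

\begin{proposition}\label{prop:low}
For every $k\geq 49$, we have $\ell(k)\geq\lfloor L\rfloor$, where $L$ satisfies \eqref{eq:L}.
\end{proposition}
\begin{proof}
Put $w_i=g(i)-g(i-1)$ for $1\leq i\leq\lfloor L\rfloor$. We claim that $w_i\in\{0,1\}$. By Lemma \ref{lem:B}, $g=\lfloor\chi\rfloor$, where $\chi=\varphi-\delta\mathbf 1_B$. So it suffices to show that $0\leq\chi(i)-\chi(i-1)\leq 1$.

If neither $i-1$ nor $i$ is in $B$, this holds because $0\leq\varphi'\leq 1$ on $[0,L]$. Otherwise, let $m\in B\cap\{i-1,i\}$. Since $\varphi'(m)\notin\mathcal M$, taking $q=1$ in the definition of $\mathcal M$ gives $16\delta<\varphi'(m)<1-16\delta$. As $\varphi''\leq 2/k^2\leq\delta$, we get $\delta\leq\varphi(i)-\varphi(i-1)\leq 1-\delta$, and the claim follows.

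The digit sums of the word $w_1\cdots w_{\lfloor L\rfloor}$ are $S(i)=g(i)-g(0)$. By Lemma \ref{lem:pos}, this word has no abelian square of order at least $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $k\geq 49$. Then $k\leq k^{3/2}/7$, and $\frac{75}{4}+\frac{13}{14}<20$. So the upper bound follows from Proposition \ref{prop:up}. Also $1\leq k^{3/2}/343$, and $\frac{27}{1372}-\frac1{343}=\frac{23}{1372}>\frac1{60}$. So the lower bound follows from Proposition \ref{prop:low} and \eqref{eq:L}.
\end{proof}

\begin{corollary}
Let $K(n)$ be the largest $k$ such that every binary word of length $n$ contains an abelian square of order at least $k$. Then $K(n)=\sqrt{2n}-\Theta(n^{1/4})$ as $n\to\infty$.
\end{corollary}
\begin{proof}
For $K=K(n)$, we have $\ell(K)<n\leq\ell(K+1)$. Theorem \ref{thm:A} gives $2n=K^2+\Theta(K^{3/2})$, and hence $\sqrt{2n}=K+\Theta(K^{1/2})$.
\end{proof}

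\begin{remark}
The constants $1/60$ and $20$ have not been optimized. We do not know whether $(\ell(k)-k^2/2)/k^{3/2}$ converges.
\end{remark}

\section{Circular words}\label{sec:5}

Let $w$ be a circular word of length $n$. We sort its abelian squares by the letter just before the centre. For $c\in\{0,1\}$ and $1\leq a\leq\lfloor|w|_c/2\rfloor$, let $\mathcal A_c(a)$ be the set of abelian squares $uv$, with $|u|=|v|$, such that
\[
uv\text{ is a factor of }w,\qquad u\text{ ends with }c,\qquad |u|_c=a.
\]
Every abelian square of $w$ belongs to exactly one of these $\lfloor|w|_0/2\rfloor+\lfloor|w|_1/2\rfloor$ sets.

The next lemma is in the spirit of the bound for inequivalent abelian squares in \cite{FSP97}. Its control of the last letter of $u$ is what allows us to add the contributions of the two letters.

\begin{lemma}\label{lem:class}
Each set $\mathcal A_c(a)$ is nonempty.
\end{lemma}
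\begin{proof}
By symmetry, assume that $c=1$, and put $y=|w|_1$. Let $(z_t)_{t\in\mathbb Z}$ be the increasing sequence of positions of $1$ in $\cdots www\cdots$, so that $z_{t+y}=z_t+n$. The sequence
\[
H(t)=(z_{t+a}-z_t)-(z_t-z_{t-a})
\]
has period $y$, and its sum over a period is $an-an=0$. So there is a $t$ with $H(t)\leq 0\leq H(t+1)$. Put
\[
p=\max\{z_{t+a}-z_t,\ z_t-z_{t-a+1}+1\}.
\]
From $H(t)\leq 0$ we get $p\leq z_t-z_{t-a}$. From $H(t+1)\geq 0$ we get
\[
z_t-z_{t-a+1}+1\leq z_{t+1}-z_{t-a+1}\leq z_{t+a+1}-z_{t+1}<z_{t+a+1}-z_t,
\]
and hence $p<z_{t+a+1}-z_t$.

Let $u$ be the block of length $p$ ending at position $z_t$, and let $v$ be the next block of length $p$. The above inequalities show that $|u|_1=|v|_1=a$. By the choice of $p$, the word $uv$ begins or ends with $1$. A block of length greater than $n$ with this property contains at least $y+1$ ones, whereas $|uv|_1=2a\leq y$. So $|uv|\leq n$, and $uv\in\mathcal A_1(a)$.
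\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Lemma \ref{lem:class} gives \eqref{eq:circ}. Call $w$ \emph{tight} if equality holds, or equivalently, if every $\mathcal A_c(a)$ has exactly one element. Both sides of \eqref{eq:circ} are invariant under reversal and complementation, and so is tightness.

We first check that the listed words are tight. Let $w$ be as in (i). Every letter occurs an even number of times in an abelian square. If $\min\{x,y\}\leq 1$, it follows that every abelian square of $w$ is a power of one letter. The same is true if $x$ and $y$ are odd. Indeed, a factor containing both letters is then of the form $c^id^jc^h$ with $j\in\{x,y\}$, or of the form $c^id^j$, where $\{c,d\}=\{0,1\}$ and $i,j,h\geq1$. The first form has an odd number of $d$'s. In the second, some letter is absent from one half and present in the other. Hence $\mathrm{sq}(w)=\lfloor x/2\rfloor+\lfloor y/2\rfloor$.

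If $w=(01)^r$, there are two abelian squares of each even order $p\leq r$, and none of odd order. So $\mathrm{sq}(w)=2\lfloor r/2\rfloor$, and $w$ is tight.

Conversely, suppose that $w$ is tight. If $\min\{x,y\}\leq 1$, then (i) holds, so assume that $x,y\geq 2$. By a \emph{run} we mean a maximal block of equal letters of the circular word. A run $1^{2a}$ would give two elements $1^{2a}$ and $01^{2a}0$ of $\mathcal A_1(a)$. Hence every run of ones has odd length, and by symmetry so does every run of zeros. If there is only one run of each letter, then (i) holds.

Now assume that there are $r\geq 2$ runs of each letter. Consider a run $1^{2a-1}$, preceded by a run $0^i$ and followed by a run $0^j$. After reversing $w$ if necessary, we may assume that $i\geq j$. Then
\[
0^j1^a\cdot 1^{a-1}0^j1\in\mathcal A_1(a),
\]
where the length is at most $n$ because $r\geq 2$. By tightness, $1^{2a}$ is not a factor of $w$. So every run of ones is a longest run of ones. The same holds for zeros, and therefore $w=(0^j1^{2a-1})^r$.

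If $a\geq 2$, then $10^j1^{a-1}\cdot 1^a0^j$ is a second element of $\mathcal A_1(a)$. Thus $a=1$. By symmetry $j=1$, and (ii) holds.
\end{proof}

Taking the minimum of \eqref{eq:circ} over $x+y=n$, we obtain the answer to Simpson's problem.

\begin{corollary}
The least number of distinct abelian squares in a circular binary word of length $n\geq 1$ is $\lfloor(n-1)/2\rfloor$. For odd $n$, it is attained exactly by $0^n$, $0^{n-1}1$ and their complements. For even $n$, it is attained exactly by the words $0^x1^{n-x}$ with $x$ odd and, when $n\equiv 2\pmod 4$, by $(01)^{n/2}$.
\end{corollary}

\end{document}
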